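\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\tm}{T_{max}}

\begin{document}
\title{Finite-time blow-up above the critical voltage\\ in the multi-dimensional thermistor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper deals with the thermistor system with exponential conductivity,
\[
\left\{\begin{array}{ll}
u_t=\Delta u+e^u|\nabla\varphi|^2, & x\in\Omega,\ t>0,\\[1mm]
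0=\nabla\cdot(e^u\nabla\varphi), & x\in\Omega,\ t>0,
\end{array}\right.
\]
in a domain $\Omega\subset\R^n$, $n\ge2$, bounded by two cooled electrodes of arbitrary shape to which a voltage $V$ is applied. Steady states are known to exist exactly when $V<\sqrt8$.\\
It is shown that every solution blows up in finite time as soon as $V>\sqrt8$, with an explicit bound for the life span, and that the steady state is asymptotically stable for all $V<\sqrt8$. In planar domains the picture is completed: all solutions stabilize if $V<\sqrt8$, all solutions are global and grow like $2\ln t$ if $V=\sqrt8$, and the exact asymptotics of the blow-up time as $V\searrow\sqrt8$ are determined.
\end{abstract}

\section{Introduction}

The subject of this work is the parabolic-elliptic problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\Delta u+e^u|\nabla\varphi|^2, & x\in\Omega,\ t>0,\\[1mm]
0=\nabla\cdot(e^u\nabla\varphi), & x\in\Omega,\ t>0,\\[1mm]
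u=0,\quad \varphi=\pm\frac V2, & x\in\Gamma_\pm,\ t>0,\\[1mm]
u(x,0)=u_0(x), & x\in\Omega.
\end{array}\right.
\end{equation}
Here $V>0$, and $\Omega\subset\R^n$, $n\ge2$, is a bounded domain whose smooth boundary is the union of two disjoint nonempty closed sets $\Gamma_+$ and $\Gamma_-$. We assume throughout that
\begin{equation}\label{init}
u_0\in W^{1,\infty}(\Omega),\qquad u_0\ge0\ \mbox{ in }\Omega,\qquad u_0=0\ \mbox{ on }\pO .
\end{equation}
The system describes the temperature $u$ and the electric potential $\varphi$ in a body between two electrodes $\Gamma_\pm$, such as the insulation of a cable. The current heats the material, and the hot material conducts better. The exponential law for the conductivity is the classical one in the theory of thermal breakdown of dielectrics (\cite{fock}), and it also arises in models for the flash sintering of ceramics (\cite{HLT}). In both settings one wants to know at which voltage this feedback overcomes the cooling and leads to thermal runaway, that is, to blow-up of $u$.

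\medskip\noindent
{\bf The challenge of reaching the critical voltage.}\quad
For equilibria there is an answer which does not depend on the geometry. By an observation going back to Kohlrausch and Diesselhorst (\cite{kohlrausch}, \cite{diesselhorst}), the function $e^{-u}-\frac12\varphi^2$ is constant in a steady state. Its value is $1-\frac{V^2}8$, and it is positive where $\varphi$ vanishes, so that necessarily $V<\sqrt8$. This condition is also sufficient for the existence of a steady state (see \cite{cimatti89} for general conductivities).

For the evolution, the role of this number is understood in one space dimension. There (\ref{0}) reduces to
\begin{equation}\label{nonlocal}
u_t=u_{xx}+V^2e^{-u}\Big(\int_{-1}^1e^{-u}\Big)^{-2},
\end{equation}
and Lacey (\cite{lacey1}, \cite{lacey2}) established the following trichotomy, also for more general decreasing resistivities: all solutions stabilize if $V^2<8$, all are unbounded if $V^2=8$, and all blow up in finite time if $V^2>8$. For equations of this type, the divergence of critical solutions and the size of the blow-up time were examined in \cite{KLT} and \cite{KNT}. The scalar equation obtained on writing $\Delta u$ for $u_{xx}$ has been studied as well (\cite{BL}, \cite{tzanetis}), but for $n\ge2$ it is no longer equivalent to (\ref{0}).

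The analysis of (\ref{nonlocal}) rests on a comparison principle, and no such principle is available for (\ref{0}): when one current path heats up, it draws current away from the others. For the full system, sufficient conditions for blow-up were given by Antontsev and Chipot (\cite{AC94}, \cite{AC97}), and stability of equilibria was obtained by Cimatti under suitable assumptions by means of Lyapunov functionals (\cite{cimatti99}, \cite{cimatti04}). As far as we know, however, it has remained open whether the loss of the steady state at $V=\sqrt8$ by itself forces blow-up in finite time once the problem cannot be reduced to one space variable.

\medskip\noindent
{\bf Main results.}\quad
We answer this question affirmatively in every dimension and geometry. The domain enters only through its volume and through the harmonic function $h$ and the number $K$ given by
\begin{equation}\label{h}
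\Delta h=0\ \mbox{ in }\Omega,\qquad h=\pm1\ \mbox{ on }\Gamma_\pm,\qquad K:=\io|\nabla h|^2 .
\end{equation}
We write $\tm=\tm(V,u_0)$ for the maximal existence time of the classical solution of (\ref{0}). If it is finite, then $u$ is unbounded on $\Omega\times(0,\tm)$ (Lemma \ref{lem_ext}).

\begin{theo}\label{theo1}
Let $n\ge2$ and $V>\sqrt8$. Then for each $u_0$ fulfilling (\ref{init}) the solution of (\ref{0}) blows up in finite time, and
\begin{equation}\label{T1}
\tm(V,u_0)\le\frac{4\sqrt2}{\pi K\,(V-\sqrt8)}\io\cos\Big(\frac{\pi h}2\Big)e^{-u_0/2}.
\end{equation}
Moreover,
\begin{equation}\label{T2}
\limsup_{V\searrow\sqrt8}\ \Big\{\sqrt{V^2-8}\cdot\sup_{u_0}\tm(V,u_0)\Big\}\le\frac{4\sqrt2\,|\Omega|}{K}.
\end{equation}
\end{theo}

The bound (\ref{T1}) extends to weak solutions in Lipschitz domains with a partly insulated boundary, and thus for instance to a cylinder with electrodes at its ends (Proposition \ref{prop_weak}). Our second result shows that the number $\sqrt8$ cannot be lowered in any domain.

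\begin{theo}\label{theo2}
Let $n\ge2$.

i) If $V<\sqrt8$ and $\beta:=\arcsin\frac V{\sqrt8}$, then $u_\star:=2\ln\frac{\cos(\beta h)}{\cos\beta}$ is the only stationary temperature, and each global solution satisfies $u(\cdot,t)\to u_\star$ in $L^2(\Omega)$ as $t\to\infty$. If $\|u_0-u_\star\|_{W^{1,\infty}(\Omega)}$ is sufficiently small, then the solution is global and the convergence is uniform.

ii) If $V=\sqrt8$, then all solutions are unbounded, and each global solution satisfies $\|u(\cdot,t)\|_{L^\infty(\Omega)}\ge2\ln t-C$ for all $t\ge1$ with some $C>0$.
\end{theo}

In the plane we obtain the entire trichotomy for arbitrary data, together with exact rates. In particular, the constant in (\ref{T2}) is optimal there.

\begin{theo}\label{theo3}
Let $n=2$, and let $u_0$ satisfy (\ref{init}).

i) If $V<\sqrt8$, then $\tm=\infty$ and $u(\cdot,t)\to u_\star$ uniformly as $t\to\infty$.

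ii) If $V=\sqrt8$, then $\tm=\infty$ and
\[
u(\cdot,t)-2\ln t\to2\ln\Big(\frac{\pi K}{4|\Omega|}\cos\frac{\pi h}2\Big)\quad\mbox{in }L^1(\Omega)\qquad\mbox{as }t\to\infty .
\]

iii) If $V>\sqrt8$, then the total current $\int_{\Gamma_+}\partial_\nu\varphi$ is unbounded on the finite interval $(0,\tm)$, and
\[
\sqrt{V^2-8}\cdot\tm(V,u_0)\to\frac{4\sqrt2\,|\Omega|}K\qquad\mbox{as }V\searrow\sqrt8 .
\]
\end{theo}

We do not decide whether large data can blow up at voltages $V\le\sqrt8$ when $n\ge3$. Our arguments also make essential use of the exponential form of the conductivity.

\medskip\noindent
{\bf Plan of the paper.}\quad
The central observation is that in the variables $s=e^{-u/2}$ and $p=\varphi/\sqrt2$, each solution of (\ref{0}) satisfies the {\em linear} inequality
\[
s_t\le\big(\Delta+|\nabla\vt|^2\big)(s-p\sin\vt)
\]
whenever $\vt$ is harmonic, and that the defect is a sum of squares (Section \ref{sect_id}). Testing this in the manner of Kaplan's eigenfunction method (\cite{kaplan}) shows that the positive quantity $\io s\cos\frac{\pi h}2$ decreases at least at a fixed speed if $V>\sqrt8$. This gives (\ref{T1}), and on exploiting the dissipation we reach (\ref{T2}) in Section \ref{sect_blowup}. Section \ref{sect_energy} adds an energy inequality and treats $V\le\sqrt8$. The remaining sections concern $n=2$. We show that blow-up requires the conductance of the body to become unbounded (Section \ref{sect_planar}), estimate this conductance by the dissipation rate (Section \ref{sect_cond}), and derive the matching lower bounds in Section \ref{sect_rates}.

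\section{Preliminaries}

We start with the local theory. The exponent $q>n$ is fixed from now on.

\begin{lem}\label{lem_loc}
Let $V>0$ and assume (\ref{init}). Then (\ref{0}) has a unique maximally extended solution with $u\in C^0([0,\tm);W_0^{1,q}(\Omega))$ and $u,\varphi\in C^\infty(\bar\Omega\times(0,\tm))$, and $u\ge0$. Furthermore:

i) For each $R>0$ there are $\tau>0$ and $C>0$ such that $\|u_0\|_{W^{1,q}(\Omega)}\le R$ implies $\tm>\tau$, $\|u(\cdot,t)\|_{W^{1,q}(\Omega)}\le C$ for $t\le\tau$, and $\|u(\cdot,\tau)\|_{C^{3/2}(\bar\Omega)}\le C$.

ii) If $T<\tm(V,u_0)$, then $T<\tm(V',u_0)$ for all $V'$ near $V$, and the corresponding temperatures tend to $u$ uniformly in $\bar\Omega\times[0,T]$ as $V'\to V$.
\end{lem}
\begin{proof}
Let $\alpha:=1-\frac nq$. By Schauder theory (\cite[Theorem 8.34]{GT}), the elliptic problem in (\ref{0}) defines a map $u\mapsto\varphi$ from $C^\alpha(\bar\Omega)$ to $C^{1+\alpha}(\bar\Omega)$ which is smooth, and Lipschitz continuous on bounded sets. The map $u\mapsto e^u|\nabla\varphi|^2$ from $W^{1,q}_0(\Omega)$ to $C^\alpha(\bar\Omega)$ inherits these properties. The statements therefore follow from the standard theory of semilinear parabolic equations (\cite[Sections 3.3--3.5]{henry}) and the usual bootstrap. Since $u_t\ge\Delta u$, we have $u\ge0$.
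\end{proof}

The next criterion is of a type familiar from the regularity theory of the thermistor problem (cf.~\cite{YL}).

\begin{lem}\label{lem_ext}
Suppose that $u$ is bounded in $\Omega\times(0,\tm)$, or that there are $\gamma\in(0,1)$ and $C>0$ with
\begin{equation}\label{morrey}
\int_{B_r(x)\cap\Omega}e^u|\nabla\varphi|^2\le Cr^{n-2+\gamma}\qquad\mbox{for all }x\in\bar\Omega,\ r>0\mbox{ and }t\in(0,\tm).
\end{equation}
Then $\tm=\infty$, and $(u(\cdot,t))_{t\ge1}$ is bounded in $C^{3/2}(\bar\Omega)$.
\end{lem}
\begin{proof}
If $u$ is bounded, then $\varphi(\cdot,t)$ is bounded in some H\"older space (\cite[Theorem 8.29]{GT}). As $\varphi$ is locally constant on $\pO$, Caccioppoli's inequality then gives (\ref{morrey}).

Assume (\ref{morrey}) and write $g:=e^u|\nabla\varphi|^2$. The Gaussian bound for the Dirichlet heat kernel yields $\|e^{\sigma\Delta}g\|_{L^\infty(\Omega)}\le c_1\sigma^{-1+\gamma/2}$. By the semigroup property we obtain $\|e^{\sigma\Delta}g\|_{C^{\gamma/2}(\bar\Omega)}\le c_2\sigma^{-1+\gamma/4}e^{-c_3\sigma}$ for all $\sigma>0$, with positive constants independent of $t$. Duhamel's formula thus bounds $u$ in $C^{\gamma/2}(\bar\Omega)$. Schauder's estimate now bounds $g$ in $L^\infty(\Omega)$, so that $u$ is bounded in $W^{1,q}(\Omega)$, and Lemma \ref{lem_loc} i) applies.
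\end{proof}

We write $d(x):={\rm dist}(x,\pO)$ and $\bar\psi:=\frac1{|\Omega|}\io\psi$. By the maximum principle and Hopf's lemma,
\begin{equation}\label{hopf}
1-|h|\ge c\,d\ \mbox{ in }\Omega\mbox{ with some }c>0,\qquad\mbox{and}\qquad\ib|\partial_\nu h|=\ib h\,\partial_\nu h=K .
\end{equation}
We shall use the weighted Poincar\'e inequality (\cite{BS}, \cite{DD}), according to which for $r\in\{1,2\}$
\begin{equation}\label{poinc}
\|\psi-\bar\psi\|_{L^r(\Omega)}\le C\|d\,\nabla\psi\|_{L^r(\Omega)}\qquad\mbox{for all }\psi\in L^r(\Omega)\cap W^{1,r}_{loc}(\Omega).
\end{equation}
We also need an average over the set $\{h=0\}$, which may have singular points.

\begin{lem}\label{lem_av}
For $\psi\in W^{1,\infty}(\Omega)$ let
\[
\langle\psi\rangle:=\frac1K\Big(\ib\psi\,|\partial_\nu h|-\io\nabla|h|\cdot\nabla\psi\Big).
\]
Then $\langle\psi\rangle$ depends only on the restriction of $\psi$ to $\{h=0\}$, and there is $C=C(\Omega,h)>0$ such that $|\langle\psi\rangle-\bar\psi|\le C\io d\,|\nabla\psi|$.
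\end{lem}
\begin{proof}
If $\psi=0$ on $\{h=0\}$, then $\psi\,{\rm sgn}\,h\in W^{1,\infty}(\Omega)$, and testing $\Delta h=0$ by this function gives $\langle\psi\rangle=0$. Now fix $\chi\in C_0^\infty(\Omega)$ with $\chi=1$ on $\{h=0\}$. Since $\langle1\rangle=1$, we have
\[
\langle\psi\rangle-\bar\psi=\big\langle\chi(\psi-\bar\psi)\big\rangle=-\frac1K\io\nabla|h|\cdot\nabla\big(\chi(\psi-\bar\psi)\big),
\]
and the estimate follows from (\ref{poinc}).
\end{proof}

\section{A pointwise identity for solutions of (\ref{0})}\label{sect_id}

From now on we use the abbreviations
\[
\lambda:=\frac V{\sqrt8},\qquad\eps:=\lambda^2-1,\qquad k:=\frac{\pi K}{4|\Omega|},\qquad s:=e^{-u/2},\qquad p:=\frac\varphi{\sqrt2}.
\]
Then $0<s\le1$, and (\ref{0}) becomes
\begin{equation}\label{sp}
s_t=\Delta s-\frac{|\nabla s|^2+|\nabla p|^2}s,\qquad\Delta p=\frac{2\nabla s\cdot\nabla p}s,\qquad (s,p)=(1,\lambda h)\ \mbox{ on }\pO .
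\end{equation}
The conductance of the body is measured by
\begin{equation}\label{G}
G(t):=\min\Big\{\io e^{u(\cdot,t)}|\nabla\chi|^2\ \Big|\ \chi\in h+W^{1,2}_0(\Omega)\Big\},
\end{equation}
which is continuous on $[0,\tm)$. The minimum is attained at $p/\lambda$, so that
\begin{equation}\label{G2}
\io e^u|\nabla\varphi|^2=2\lambda^2G\qquad\mbox{and}\qquad\lambda G=\ib h\,\partial_\nu p=\io\frac{\nabla p\cdot\nabla\chi}{s^2}\quad\mbox{for all }\chi\in h+W_0^{1,2}(\Omega).
\end{equation}
In particular, the total current equals $\frac V4G$. Finally, for $\delta\in[0,1)$ we put
\[
\beta_\delta:=\arccos\delta,\qquad\mu_\delta:=\sin\beta_\delta=\sqrt{1-\delta^2},\qquad\vt_\delta:=\beta_\delta h,
\]
and
\[
y_\delta:=s\cos\vt_\delta,\qquad z_\delta:=p-s\sin\vt_\delta,\qquad Q_\delta:=\frac{|\nabla y_\delta|^2+|\nabla z_\delta|^2}s .
\]
Within proofs the index $\delta$ is dropped when no confusion can arise.

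\begin{lem}\label{lem_id}
Let $\delta\in[0,1)$ and $w:=s-p\sin\vt_\delta$. Then
\begin{equation}\label{id}
s_t+Q_\delta=\Delta w+|\nabla\vt_\delta|^2w\qquad\mbox{in }\Omega\times(0,\tm).
\end{equation}
\end{lem}
\begin{proof}
Since $|\nabla(s\cos\vt)|^2+|\nabla(s\sin\vt)|^2=|\nabla s|^2+s^2|\nabla\vt|^2$, expanding $|\nabla z|^2$ gives
\begin{equation}\label{Q}
Q=\frac{|\nabla s|^2+|\nabla p|^2}s+s|\nabla\vt|^2-2\sin\vt\,\frac{\nabla s\cdot\nabla p}s-2\nabla p\cdot\nabla\sin\vt .
\end{equation}
By (\ref{sp}), therefore,
\[
s_t+Q=\Delta s+|\nabla\vt|^2s-\sin\vt\,\Delta p-2\nabla p\cdot\nabla\sin\vt .
\]
As $\vt$ is harmonic, we have $\Delta\sin\vt=-|\nabla\vt|^2\sin\vt$. The last two terms hence add up to $-(\Delta+|\nabla\vt|^2)(p\sin\vt)$.
\end{proof}

We test (\ref{id}) in two ways. The first test function vanishes on the electrodes, so that the unknown fluxes through them do not appear.

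\begin{lem}\label{lem_test1}
Let $\delta\in[0,1)$ and $\omega_\delta:=\sin(\beta_\delta(1-|h|))$. Then on $(0,\tm)$,
\begin{equation}\label{test1}
\frac d{dt}\io\omega_\delta s+\io\omega_\delta Q_\delta=\beta_\delta K\cdot\big(1-\lambda\mu_\delta-\delta\langle y_\delta\rangle\big).
\end{equation}
In particular, the functions
\begin{equation}\label{aD}
a(t):=\frac1{|\Omega|}\io s\cos\frac{\pi h}2\qquad\mbox{and}\qquad\D(t):=\io Q_0\cos\frac{\pi h}2
\end{equation}
satisfy
\begin{equation}\label{lyap}
a'(t)=-\frac{\D(t)}{|\Omega|}-2k(\lambda-1)\qquad\mbox{for all }t\in(0,\tm).
\end{equation}
\end{lem}
\begin{proof}
Let $\rho:=\beta(1-|h|)$. Then $\rho=0$ on $\pO$ and $|\nabla\rho|=|\nabla\vt|$ a.e., whence
\[
\io\sin\rho\,\big(\Delta w+|\nabla\vt|^2w\big)=-\io\nabla\rho\cdot\nabla(w\cos\rho)=\beta\io\nabla|h|\cdot\nabla(w\cos\rho).
\]
The function $w\cos\rho$ equals $1-\lambda\mu$ on $\pO$ and $\delta y$ on $\{h=0\}$. Thus (\ref{test1}) results from (\ref{id}), (\ref{hopf}) and Lemma \ref{lem_av}. The case $\delta=0$ is (\ref{lyap}).
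\end{proof}

The second test leads to a relative entropy. We let $f(\xi):=\xi-1-\ln\xi\ge0$ for $\xi>0$.

\begin{lem}\label{lem_test2}
Let $\delta\in(0,1)$. Then $\Hh_\delta(t):=\io f(y_\delta/\delta)$ satisfies
\begin{equation}\label{test2}
\Hh_\delta'+\frac1\delta\io Q_\delta\cos\vt_\delta=(\lambda-\mu_\delta)\Big(\lambda G-\frac{\beta_\delta K}\delta\Big)\qquad\mbox{on }(0,\tm).
\end{equation}
\end{lem}
\begin{proof}
On $\pO$ we have $\cos\vt=\delta$, $w=1-\lambda\mu$ and
\[
\partial_\nu\cos\vt=-\mu h\,\partial_\nu\vt,\qquad\partial_\nu w=\partial_\nu s-\mu h\,\partial_\nu p-\lambda\delta h\,\partial_\nu\vt .
\]
Since $(\Delta+|\nabla\vt|^2)\cos\vt=0$ and $\delta^2+\mu^2=1$, Green's formula together with (\ref{id}), (\ref{hopf}) and (\ref{G2}) shows that
\[
\io(s_t+Q)\cos\vt=\ib\big(\cos\vt\,\partial_\nu w-w\,\partial_\nu\cos\vt\big)=\delta\ib\partial_\nu s-\delta\mu\lambda G-(\lambda-\mu)\beta K .
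\]
An integration of the first equation in (\ref{0}) gives $\frac12\io u_t=-\ib\partial_\nu s+\lambda^2G$. It remains to insert both identities into $\Hh_\delta'=\frac1\delta\io s_t\cos\vt+\frac12\io u_t$.
\end{proof}

\section{Blow-up. Proof of Theorem \ref{theo1}}\label{sect_blowup}

Since $a$ is positive, (\ref{lyap}) already excludes global solutions for $\lambda>1$. To find the correct life span near $\lambda=1$ we have to use the dissipation as well. This is done by letting $\delta$ in (\ref{test1}) decrease with time.

\begin{lem}\label{lem_up}
For each $\kappa\in(0,k)$ there exist $\eps_0>0$ and $t_0>0$, independent of $u_0$, such that
\begin{equation}\label{up1}
\tm\le t_0+\frac\pi{2\kappa\sqrt\eps}\qquad\mbox{if }0<\eps\le\eps_0,
\end{equation}
and
\begin{equation}\label{up2}
a(t)\le\frac1{\kappa(t-t_0)}\quad\mbox{for all }t\in(t_0,\tm)\qquad\mbox{if }\eps=0 .
\end{equation}
\end{lem}
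\begin{proof}
For $\delta\in[0,\frac12]$ let
\[
M(t,\delta):=\frac\pi{2\beta_\delta|\Omega|}\io\omega_\delta s .
\]
For $\xi\in[0,1]$ the quotient $\sin(\beta\xi)/\beta$ is at most $1$ and nonincreasing in $\beta\in(0,\frac\pi2]$. Hence $M\le\frac\pi2$, $\partial_\delta M\ge0$ and $M(t,\delta)\ge M(t,0)=a(t)$. By (\ref{test1}),
\begin{equation}\label{up3}
\partial_tM\le2k(1-\lambda\mu)-2k\delta\langle y\rangle-\frac1{|\Omega|}\io\omega Q .
\end{equation}
According to (\ref{hopf}) there is $c_1>0$ with $c_1d\le\omega\le\cos\vt$ for all such $\delta$. Lemma \ref{lem_av} and the Cauchy--Schwarz inequality therefore provide $c_2>0$ such that
\[
|\langle y\rangle-\bar y|\le c_2\,\bar y^{1/2}\Big(\io\omega Q\Big)^{1/2}.
\]
With Young's inequality, (\ref{up3}) turns into $\partial_tM\le2k(1-\lambda\mu)-2k\delta(1-c_3\delta)\bar y$ for some $c_3>0$. Here $\bar y\ge\frac{2\beta}\pi M\ge(1-\delta)M$. Moreover, for $\lambda\ge1$ we have
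\[
2(1-\lambda\mu)=\delta^2-\eps+(\lambda-\mu)^2\qquad\mbox{and}\qquad0\le\lambda-\mu=\frac{\eps+\delta^2}{\lambda+\mu}\le\eps+\delta^2 .
\]
If $M\ge\delta$ and $c_3\delta\le1$, it follows that
\[
\partial_tM\le-k(\delta^2+\eps)+k(\delta^2+\eps)^2+2k(c_3+1)\delta^3 .
\]
We can thus fix $\delta_0\in(0,\frac12)$ and $\eps_0>0$ such that for $\eps\in[0,\eps_0]$,
\begin{equation}\label{up4}
\partial_tM(t,\delta)\le-\kappa(\delta^2+\eps)\qquad\mbox{whenever }\delta\in[0,\delta_0]\mbox{ and }M(t,\delta)\ge\delta .
\end{equation}
Now let $B$ solve $B'=-\kappa(\min\{B,\delta_0\}^2+\eps)$ with $B(0)=\frac\pi2$. As long as $B\ge0$ and $t<\tm$, put $\delta(t):=\min\{B(t),\delta_0\}$ and $g(t):=M(t,\delta(t))-B(t)$. Then $g$ is continuous, and locally Lipschitz for $t>0$, with $g(0)\le0$. As $\delta(\cdot)$ is nonincreasing and $\partial_\delta M\ge0$, (\ref{up4}) shows that $g'\le0$ a.e.~in $\{g>0\}$. Consequently $g\le0$, and so $0<a\le B$.

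The function $B$ reaches $\delta_0$ no later than at $t_0:=\frac\pi{2\kappa\delta_0^2}$, and afterwards it solves $B'=-\kappa(B^2+\eps)$. For $\eps=0$ this gives (\ref{up2}). For $\eps>0$ it reaches zero within a further time $\int_0^\infty\frac{d\xi}{\kappa(\xi^2+\eps)}=\frac\pi{2\kappa\sqrt\eps}$, which gives (\ref{up1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
By (\ref{lyap}) we have $0<a(t)\le a(0)-2k(\lambda-1)t$ for all $t<\tm$. Hence $\tm\le\frac{a(0)}{2k(\lambda-1)}$, which is (\ref{T1}), and $u$ is unbounded by Lemma \ref{lem_ext}. Since $V^2-8=8\eps$ and $\frac{\sqrt8\,\pi}{2k}=\frac{4\sqrt2|\Omega|}K$, we obtain (\ref{T2}) from (\ref{up1}) on letting first $\eps\searrow0$ and then $\kappa\nearrow k$.
\end{proof}

The identity (\ref{lyap}) needs very little regularity. For the next statement only, let $\Omega$ be a bounded Lipschitz domain and let $\Gamma_\pm\subset\pO$ be disjoint closed sets of positive surface measure. The rest of $\pO$ is thermally and electrically insulated. Let $W$ be the space of functions in $W^{1,2}(\Omega)$ with zero trace on $\Gamma_+\cup\Gamma_-$, let $h$ minimize the Dirichlet integral among all functions with trace $\pm1$ on $\Gamma_\pm$, and let $K$ be the minimal value.

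\begin{prop}\label{prop_weak}
Let $V>\sqrt8$. Suppose that $u\in L^\infty(\Omega\times(0,T))\cap L^2((0,T);W)$ with $u_t\in L^2((0,T);W^\star)$ and $u(\cdot,0)=u_0$, that $\varphi-\frac V2h\in L^2((0,T);W)$, and that for a.e.~$t\in(0,T)$ and all $\zeta\in W\cap L^\infty(\Omega)$,
\[
(u_t,\zeta)_{W^\star,W}+\io\nabla u\cdot\nabla\zeta=\io e^u|\nabla\varphi|^2\zeta\qquad\mbox{and}\qquad\io e^u\nabla\varphi\cdot\nabla\zeta=0 .
\]
Then $T$ does not exceed the right-hand side of (\ref{T1}).
\end{prop}
\begin{proof}
We take $\delta=0$ and note that $|h|\le1$. We use $\zeta=\frac12s\cos\vt$ in the first identity, the chain rule being justified by mollification in time, and $\zeta=s^2\sin\vt\cos\vt$ in the second. This yields
\begin{align*}
\frac d{dt}\io s\cos\vt&=\io\sin\vt\,\nabla s\cdot\nabla\vt-\io\cos\vt\,\frac{|\nabla s|^2+|\nabla p|^2}s,\\
-2\io\sin\vt\cos\vt\,\frac{\nabla s\cdot\nabla p}s&=\io(\cos^2\vt-\sin^2\vt)\,\nabla p\cdot\nabla\vt .
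\end{align*}
In combination with the algebraic identity (\ref{Q}) we find
\[
\frac d{dt}\io s\cos\vt+\io Q\cos\vt=-\io\nabla z\cdot\nabla\vt=-\frac{\pi K}2(\lambda-1),
\]
because $z-(\lambda-1)h\in W$. This is (\ref{lyap}), and we conclude as before.
\end{proof}

\section{An energy inequality. Proof of Theorem \ref{theo2}}\label{sect_energy}

Because the conductivity coincides with its own derivative, (\ref{0}) is the $L^2$ gradient flow of a multiple of
\[
\E(t):=\frac14\io|\nabla u|^2-\lambda^2G(t).
\]
For earlier uses of Lyapunov functionals in the thermistor problem we refer to \cite{cimatti99} and \cite{cimatti04}. What matters here is the sharp lower bound (\ref{coerc}).

\begin{lem}\label{lem_en}
On $(0,\tm)$ we have $\E'=-\frac12\io u_t^2$, and hence $\E\le\frac14\io|\nabla u_0|^2$. Moreover, for each $\delta\in[0,1)$,
\begin{equation}\label{coerc}
\io\cos^2\vt_\delta\,|\nabla\ln y_\delta|^2\le\E+\beta_\delta^2K+(\lambda^2-\mu_\delta^2)\,G .
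\end{equation}
\end{lem}
\begin{proof}
As $\varphi_t=0$ on $\pO$, we have $\io e^u\nabla\varphi\cdot\nabla\varphi_t=0$, so that $2\lambda^2G'=\io e^u|\nabla\varphi|^2u_t$ by (\ref{G2}). This gives the formula for $\E'$. Next, write $\ell:=\ln s$. The choice $\chi=\frac1\mu s\sin\vt$ in (\ref{G}) shows that
\[
\mu^2G\le\io|\sin\vt\,\nabla\ell+\cos\vt\,\nabla\vt|^2=\io\big(|\nabla\ell|^2+|\nabla\vt|^2\big)-\io|\cos\vt\,\nabla\ell-\sin\vt\,\nabla\vt|^2 .
\]
Since $\io|\nabla\ell|^2=\E+\lambda^2G$ and $\cos\vt\,\nabla\ell-\sin\vt\,\nabla\vt=\cos\vt\,\nabla\ln y$, this is (\ref{coerc}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
i) Let $\delta:=\sqrt{1-\lambda^2}$, so that $\mu=\lambda$. With $\varphi_\star:=\sqrt2\,\delta\tan\vt$ we have
\[
e^{u_\star}\nabla\varphi_\star=\frac{\sqrt2}\delta\nabla\vt\qquad\mbox{and}\qquad-\Delta u_\star=\frac{2|\nabla\vt|^2}{\cos^2\vt}=e^{u_\star}|\nabla\varphi_\star|^2 .
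\]
Thus $(u_\star,\varphi_\star)$ is a steady state. For an arbitrary solution, $y/\delta=e^{-(u-u_\star)/2}$. Lemma \ref{lem_en} therefore gives
\begin{equation}\label{sub1}
\frac{\delta^2}4\io|\nabla(u-u_\star)|^2\le\E+\beta^2K\le\frac14\io|\nabla u_0|^2+\beta^2K,
\end{equation}
while (\ref{test2}) implies
\begin{equation}\label{sub2}
\Hh_\delta'\le-4\delta^2\io\big|\nabla e^{-(u-u_\star)/4}\big|^2 .
\end{equation}
Since $u=u_\star$ on $\pO$, this shows that there is no other steady state.

Because $y\le1$, we have $\Hh_\delta\le c_1\|u-u_\star\|_{L^1(\Omega)}$ with some $c_1>0$. Conversely, by Rellich's theorem and Fatou's lemma,
\begin{equation}\label{sub3}
\mbox{within bounded subsets of }W^{1,2}(\Omega),\qquad\Hh_\delta\to0\ \mbox{ implies }\ \|u-u_\star\|_{L^2(\Omega)}\to0 .
\end{equation}
If $u$ is global, then (\ref{sub2}) provides $t_j\to\infty$ such that $u(\cdot,t_j)\to u_\star$ a.e., and by (\ref{sub1}) also in $L^2(\Omega)$. Hence $\Hh_\delta(t_j)\to0$. By monotonicity $\Hh_\delta(t)\to0$ as $t\to\infty$, so that $u(\cdot,t)\to u_\star$ in $L^2(\Omega)$.

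Finally, let $U$ be the closed unit ball around $u_\star$ in $W^{1,q}(\Omega)$, and take $\tau$ from Lemma \ref{lem_loc} i) for data in $U$. The embedding $C^{3/2}(\bar\Omega)\hookrightarrow W^{1,q}(\Omega)$ is compact. Hence there is $\eta>0$ such that $u(\cdot,t)\in U$ and $\|u(\cdot,t+\tau)-u_\star\|_{L^2(\Omega)}\le\eta$ imply $u(\cdot,t+\tau)\in U$. If $u_0$ is close enough to $u_\star$, then $u_0\in U$, and (\ref{sub1})--(\ref{sub3}) ensure that $\|u(\cdot,t)-u_\star\|_{L^2(\Omega)}\le\eta$ for all $t<\tm$. By induction, $u(\cdot,j\tau)\in U$ for all $j\in\mathbb N$. Thus $u$ is global and bounded, and by Lemma \ref{lem_ext} the convergence is uniform.

ii) If $\tm<\infty$, then $u$ is unbounded by Lemma \ref{lem_ext}. Otherwise we combine (\ref{up2}) with the inequality $|\Omega|\,a(t)\ge e^{-\|u(\cdot,t)\|_{L^\infty(\Omega)}/2}\io\cos\frac{\pi h}2$.
\end{proof}

\section{An extensibility criterion in planar domains}\label{sect_planar}

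In the rest of the paper $n=2$. We first show that no hot spot can form while the conductance stays bounded. The proof combines Morrey's classical growth argument with a choice of circles as in the Courant--Lebesgue lemma.

\begin{lem}\label{lem_2d}
If $G$ is bounded on $(0,\tm)$, then $\tm=\infty$, and $(u(\cdot,t))_{t\ge1}$ is bounded in $C^{3/2}(\bar\Omega)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem_en} there is $c_1>0$ with $\io|\nabla u|^2\le c_1$ on $(0,\tm)$. We extend $u$ by zero to $\R^2$. Choose $r_0>0$ such that $2r_0$ is smaller than the diameter of each component of $\pO$ and than the distance between any two of them. Fix $t\in(0,\tm)$ and $x\in\bar\Omega$, and for $r\le r_0$ let
\[
S_r:=\partial B_r(x)\cap\Omega,\qquad I(r):=\int_{B_r(x)\cap\Omega}e^u|\nabla\varphi|^2,\qquad\sigma(r):=\mathop{\rm osc}_{\partial B_r(x)}u .
\]
If $\overline{B_r(x)}\subset\Omega$, let $\varphi_0$ be any value of $\varphi$ on $S_r$. Otherwise $\overline{B_r(x)}$ meets exactly one component of $\pO$, and we let $\varphi_0$ be the value of $\varphi$ on it. In this case $S_r$ consists of arcs ending on that component. In both cases $|\varphi-\varphi_0|\le\int_{S_r}|\nabla\varphi|$ on $S_r$. Testing the second equation in (\ref{0}) by $\varphi-\varphi_0$ over $B_r(x)\cap\Omega$, for a.e.~$r$ we thus obtain
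\[
I(r)\le\int_{S_r}|\nabla\varphi|\cdot\int_{S_r}e^u|\nabla\varphi|\le\Big(\int_{S_r}e^{-u}\Big)^{\frac12}\Big(\int_{S_r}e^u\Big)^{\frac12}I'(r)\le2\pi r\,e^{\sigma(r)/2}I'(r).
\]
Since $\sigma^2(r)\le2\pi r\int_{S_r}|\nabla u|^2$, we have $\int_{\{\sigma>1\}}\frac{dr}r\le2\pi c_1$. On $\{\sigma\le1\}$ we have $rI'\ge\gamma I$ with $\gamma:=\frac1{2\pi\sqrt e}$. As $I$ is nondecreasing, an integration gives
\[
I(r)\le e^{2\pi c_1\gamma}\Big(\frac r{r_0}\Big)^\gamma\cdot2\lambda^2G\qquad\mbox{for all }r\in(0,r_0].
\]
Hence (\ref{morrey}) holds, and Lemma \ref{lem_ext} applies.
\end{proof}

We shall repeatedly use the following consequence of Trudinger's inequality (\cite[Theorem 7.15]{GT}): if a family of functions $\psi$ is bounded in $W^{1,2}_{loc}(\Omega)$, then the functions $e^{|\psi|}$ are bounded in $L^r_{loc}(\Omega)$ for each finite $r$.

\begin{lem}\label{lem_glob}
If $\lambda<1$, then $G$ is bounded and $\tm=\infty$. If $\lambda=1$, then $\tm=\infty$, and there is $C>0$ such that
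\begin{equation}\label{alow}
a(t)\ge e^{-C(1+\sqrt t)}\qquad\mbox{for all }t>0 .
\end{equation}
\end{lem}
\begin{proof}
For $\lambda<1$, (\ref{sub1}) bounds $\io|\nabla u|^2$ from above and $\E$ from below. Hence $G$ is bounded, and Lemma \ref{lem_2d} applies.

For $\lambda=1$ we use (\ref{coerc}) with $\delta=0$. It shows that $\nabla u$ is bounded in $L^2_{loc}(\Omega)$ and that $\E\ge-\frac{\pi^2}4K$. Therefore $\int_0^{\tm}\io u_t^2<\infty$, and so $\|u(\cdot,t)\|_{L^2(\Omega)}\le c_1(1+\sqrt t)$ with some $c_1>0$. If $\tm$ were finite, $e^u$ would thus be bounded in $L^1_{loc}(\Omega)$. Taking $\chi$ in (\ref{G}) smooth and locally constant near $\pO$, we would find that $G$ is bounded, contrary to Lemma \ref{lem_2d}. Finally, $\ln\cos\frac{\pi h}2\in L^1(\Omega)$ by (\ref{hopf}), and Jensen's inequality gives $|\Omega|\ln a\ge\io\ln\cos\frac{\pi h}2-\frac12\io u$. This implies (\ref{alow}).
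\end{proof}

\section{An estimate for the conductance in terms of the dissipation rate}\label{sect_cond}

From now on $u_0$ is fixed and $\lambda\ge1$. Constants may depend on $\Omega$, $\Gamma_\pm$ and $u_0$, but not on $\lambda$ or $t$. Our aim is to show that Lemma \ref{lem_up} is sharp. We shall do this by means of (\ref{test2}), and therefore need upper bounds for $G$. The deviation of $y_0$ from its mean value $a$ will be measured by
\[
Y:=\frac{y_0}a\qquad\mbox{and}\qquad\J(t):=\io f(Y)=-\io\ln Y .
\]

\begin{lem}\label{lem_cond}
For each $\eta>0$ there exist $\gamma\in(0,1)$ and $C(\eta)>0$ such that at any time $t\in(0,\tm)$ with $\eps G(t)\le1$ the following holds.

i) If $\D\le\gamma a$, then $\J\le\eta$.

ii) If $\J\le\gamma$, then $a^2G\le\eta$.

iii) If $\J\le1$, then $\lambda aG\le\frac{\pi K}2+\eta+C(\eta)\frac\D a$.
\end{lem}
\begin{proof}
Throughout this proof $\delta=0$. By Lemma \ref{lem_en}, (\ref{hopf}) and (\ref{poinc}),
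\begin{equation}\label{c1}
\|d\,\nabla\ln Y\|_{L^2(\Omega)}+\Big\|\ln Y+\frac\J{|\Omega|}\Big\|_{L^2(\Omega)}\le c_1 .
\end{equation}
Since $\io\cos\vt\,|\nabla y|\le(\D\,|\Omega|\,a)^{1/2}$, (\ref{poinc}) also gives
\begin{equation}\label{c2}
\io|Y-1|\le c_2\Big(\frac\D a\Big)^{1/2}.
\end{equation}

i) By (\ref{c2}), the set $N:=\{|Y-1|>\frac12\}$ has measure at most $2c_2\sqrt\gamma$, which is less than $\frac{|\Omega|}2$ for small $\gamma$. Restricting the second norm in (\ref{c1}) to $\Omega\setminus N$, we first obtain a bound for $\J$, and then $\|\ln Y\|_{L^2(\Omega)}\le c_3$. Consequently
\[
\J\le\io|\ln Y|\le2\io|Y-1|+c_3|N|^{1/2},
\]
and the right-hand side is at most $\eta$ if $\gamma$ is small.

In the two remaining cases $\J\le1$. Then (\ref{c1}) bounds $\ln Y$ in $W^{1,2}_{loc}(\Omega)$. For $\rho\in(0,\frac12]$, Trudinger's inequality therefore yields
\begin{equation}\label{c3}
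\int_{A_\rho}Y^{-4}\le c_4(\rho),\qquad\mbox{where }A_\rho:=\{\rho\le1-h\le2\rho\}.
\end{equation}
Let $\chi_\rho$ equal $-1$ where $h\le1-2\rho$, equal $1$ where $h\ge1-\rho$, and be an affine function of $h$ in between.

ii) On $A_\rho$ we have $|\nabla\chi_\rho|\le\frac2\rho|\nabla h|$ and $e^u=\frac{\cos^2\vt}{a^2Y^2}\le\frac{\pi^2\rho^2}{a^2Y^2}$. Moreover $|\{Y<\frac12\}|\le\J/f(\frac12)$. From (\ref{G}) and (\ref{c3}) we infer that
\[
a^2G\le c_5\int_{A_\rho}Y^{-2}\le4c_5|A_\rho|+c_5\Big(\frac{c_4(\rho)\,\J}{f(\frac12)}\Big)^{1/2}
\]
with $c_5$ independent of $\rho$. We choose first $\rho$ and then $\gamma$ small.

iii) Let $\chi:=\chi_{1/2}$ and $A:=A_{1/2}$. As $p=z+y\tan\vt$ and $s=y/\cos\vt$, (\ref{G2}) reads
\[
\lambda G=\int_A\frac{\cos\vt}{y^2}\,(\cos\vt\,\nabla z+\sin\vt\,\nabla y)\cdot\nabla\chi+\int_A\frac{\nabla\vt\cdot\nabla\chi}y .
\]
Here $\int_A\nabla\vt\cdot\nabla\chi=\frac{\pi K}2$, and $\D=\io\frac{\cos^2\vt}y(|\nabla y|^2+|\nabla z|^2)$. The Cauchy--Schwarz inequality thus shows that
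\[
\lambda aG\le\frac{\pi K}2+c_6\Big(\frac\D a\Big)^{\frac12}\Big(\int_AY^{-3}\Big)^{\frac12}+c_6\Big(\io|Y-1|\Big)^{\frac12}\Big(\int_A\frac{|Y-1|}{Y^2}\Big)^{\frac12}.
\]
By (\ref{c2}) and (\ref{c3}), the sum of the last two terms is at most $c_7(\D/a)^{1/2}+c_7(\D/a)^{1/4}$. Young's inequality completes the proof.
\end{proof}

For small $\delta$, the entropy in (\ref{test2}) splits into a part which depends only on $a$ and the part $\J$.

\begin{lem}\label{lem_split}
There is a function $\varrho$, depending only on $\Omega$ and $h$, with $\varrho(\delta)\to0$ as $\delta\searrow0$ and
\[
\Big|\Hh_\delta-|\Omega|\,f\Big(\frac a\delta\Big)-\J\Big|\le\varrho(\delta)\qquad\mbox{whenever }a\le\delta<1 .
\]
\end{lem}
\begin{proof}
Since $\io f(y_0/\delta)=|\Omega|f(a/\delta)+\J$, the difference in question equals
\[
\frac1\delta\io(\cos\vt_\delta-\cos\vt_0)\,s-\io\ln\frac{\cos\vt_\delta}{\cos\vt_0}.
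\]
The last integral tends to zero by dominated convergence. In the first one we use that $0\le\cos\vt_\delta-\cos\vt_0\le\arcsin\delta\le\frac\pi2\delta$, and that $s\le1$ and $a\le\delta$ imply $\io s\le|\{\cos\vt_0<\sqrt\delta\}|+|\Omega|\sqrt\delta$.
\end{proof}

\section{Exact rates. Proof of Theorem \ref{theo3}}\label{sect_rates}

Given $\gamma>0$ and $\alpha_0>0$, we call a time $t\in(0,\tm)$ {\em good} if
\[
a(t)\le\alpha_0,\qquad\eps G(t)\le1\qquad\mbox{and}\qquad\D(t)\le\gamma a(t).
\]
The next lemma says that after a good time, $a$ cannot decrease much faster than a solution of $a'=-k(a^2+\eps)$ until a further good time is reached. Recall that $a$ is nonincreasing by (\ref{lyap}).

\begin{lem}\label{lem_step}
For each $L\ge1$ there is $b_0\in(0,\frac12)$ such that for all $b\in(0,b_0)$ one can find $\gamma>0$ and $\alpha_0>0$ with the following property. Suppose that $t_1$ is good and that $\alpha:=a(t_1)$ satisfies $\eps\le L\alpha^2$, and let
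\[
\tau:=\frac{(1-b)^3\,b^2\alpha}{k(\alpha^2+\eps)} .
\]
Then $t_1+\tau<\tm$,
\begin{equation}\label{s0}
a\ge(1-b^2)\alpha\quad\mbox{and}\quad\J\le|\Omega|b^3\qquad\mbox{on }[t_1,t_1+\tau],
\end{equation}
and the interval $[t_1+(1-b)\tau,t_1+\tau]$ contains a good time.
\end{lem}
\begin{proof}
By Lemma \ref{lem_cond} ii) we can fix $b_0\in(0,\frac12)$ such that $|\Omega|b_0^3<1$ and
\begin{equation}\label{s1}
\eps G\le1\ \mbox{ and }\ \J\le|\Omega|b_0^3\qquad\mbox{imply}\qquad a^2G\le\frac1{8L}.
\end{equation}
Let $b<b_0$. We denote by $o(1)$ quantities which tend to zero as $(\gamma,\alpha_0)\to(0,0)$, with $L$ and $b$ fixed and uniformly in all other parameters. Thus $\J(t_1)=o(1)$ by Lemma \ref{lem_cond} i).

Consider any $t\in[t_1,t_1+\tau]$ with $t<\tm$ such that
\begin{equation}\label{s2}
a\ge(1-b^2)\alpha,\qquad\J\le1\qquad\mbox{and}\qquad\eps G\le1\qquad\mbox{on }[t_1,t].
\end{equation}
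For small $\gamma$ this includes $t=t_1$. We apply (\ref{test2}) with $\delta:=(1+b)\alpha$. Then
\[
\beta=\frac\pi2+o(1),\qquad\lambda-\mu=\frac{\eps+\delta^2}2\,(1+o(1)),\qquad\eps+\delta^2\le(1+b)^2(\alpha^2+\eps).
\]
In particular, $(\lambda-\mu)\tau/\alpha$ and $(\lambda-\mu)/\alpha^2$ remain bounded. Furthermore, $\int_{t_1}^t\D\le|\Omega|\alpha$ by (\ref{lyap}). For each $\eta>0$, Lemma \ref{lem_cond} iii) therefore gives
\[
\Hh_\delta(t)-\Hh_\delta(t_1)\le\frac{(\lambda-\mu)\tau}\alpha\Big(\frac{\frac{\pi K}2+\eta}{1-b^2}-\frac{\beta K}{1+b}\Big)+\frac{\lambda-\mu}{(1-b^2)^2\alpha^2}\,C(\eta)|\Omega|\alpha ,
\]
where we have used that the expression in large parentheses is positive. For fixed $\eta$ the last term is $o(1)$. As $\eta$ is arbitrary and $\frac{\pi K}4=k|\Omega|$, it follows that
\[
\Hh_\delta(t)-\Hh_\delta(t_1)\le k|\Omega|\,\frac{(1+b)^2(\alpha^2+\eps)\tau}\alpha\cdot\frac b{1-b^2}+o(1)=(1-b^2)^2\,\frac{|\Omega|b^3}{1+b}+o(1).
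\]
In view of Lemma \ref{lem_split} we can thus fix $\gamma$ and $\alpha_0$ so small that
\begin{equation}\label{s3}
f\Big(\frac{a(t)}\delta\Big)-f\Big(\frac1{1+b}\Big)+\frac{\J(t)}{|\Omega|}<\frac{b^3}{1+b}.
\end{equation}
The function $f$ decreases on $(0,1)$, and $a(t)/\delta\le\frac1{1+b}$. Hence (\ref{s3}) implies $\J(t)<|\Omega|b^3$. Since $\J\ge0$ and
\[
f(1-b)-f\Big(\frac1{1+b}\Big)=-\frac{b^2}{1+b}-\ln(1-b^2)\ge\frac{b^3}{1+b},
\]
it also implies $a(t)>(1-b)\delta=(1-b^2)\alpha$. Finally, (\ref{s1}) shows that $G(t)\le\frac1{2L\alpha^2}$, so that $\eps G(t)\le\frac12$.

All three inequalities in (\ref{s2}) are therefore strict at $t$. By continuity they hold, along with the improved bounds just obtained, on all of $[t_1,t_1+\tau]\cap[0,\tm)$. As $G$ is bounded on this set, Lemma \ref{lem_2d} rules out that $\tm\le t_1+\tau$. This proves (\ref{s0}).

At some time in $[t_1+(1-b)\tau,t_1+\tau]$ we have
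\[
\D\le\frac{|\Omega|\alpha}{b\tau}\le\frac{k|\Omega|(1+L)}{(1-b)^3b^3}\,\alpha^2 .
\]
After a further reduction of $\alpha_0$, the right-hand side is at most $\frac{\gamma\alpha}2\le\gamma a$, so that this time is good.
\end{proof}

A first good time is supplied by the solution at the critical voltage.

\begin{lem}\label{lem_start}
For all $\gamma>0$ and $\alpha_0>0$ there exist $\eps_1>0$ and $\alpha_1>0$ such that for each $\eps\in[0,\eps_1]$ there is a good time $t_1$ with $a(t_1)\ge\alpha_1$.
\end{lem}
\begin{proof}
For $\eps=0$ the solution is global, and $a$ tends to zero by (\ref{up2}), but not exponentially fast by (\ref{alow}). Hence there is $t_\star>0$ such that
\[
a(t_\star)<\alpha_0\qquad\mbox{and}\qquad a(t_\star+1)>e^{-\gamma/|\Omega|}a(t_\star).
\]
By Lemma \ref{lem_loc} ii) these inequalities persist for small $\eps>0$, and $u$ is bounded on $\Omega\times[0,t_\star+1]$ uniformly in such $\eps$. On $[0,t_\star+1]$ we thus have $a\ge\alpha_1$ for some $\alpha_1>0$, and $\eps G\le1$ if $\eps$ is small. Since $(\ln a)'\le-\frac\D{|\Omega|a}$ by (\ref{lyap}), some $t_1\in[t_\star,t_\star+1]$ satisfies $\D(t_1)\le\gamma a(t_1)$.
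\end{proof}

It only remains to iterate Lemma \ref{lem_step}.

\begin{proof}[Proof of Theorem \ref{theo3}]
Part i) follows from Lemma \ref{lem_glob}, Lemma \ref{lem_2d} and Theorem \ref{theo2} i). Global existence in ii) is contained in Lemma \ref{lem_glob}. The unboundedness of the current in iii) results from Theorem \ref{theo1} and Lemma \ref{lem_2d}.

To prove the two asymptotic statements, let $L\ge1$ and $b\in(0,b_0)$, take $\gamma$ and $\alpha_0$ from Lemma \ref{lem_step}, and let $\eps\in[0,\eps_1]$. Starting from the time $t_1$ in Lemma \ref{lem_start}, Lemma \ref{lem_step} produces from each good time $t_j$ with $\eps\le La^2(t_j)$ a further good time $t_{j+1}$. Writing $\tau_j$ for the corresponding value of $\tau$, we have
\begin{equation}\label{f1}
t_{j+1}-t_j\ge(1-b)\tau_j\ge\frac{(1-b)^4b^2}{k(1+L)\alpha_0}.
\end{equation}
Let $\Phi(\xi):=\int_\xi^\infty\frac{d\sigma}{k(\sigma^2+\eps)}$ for $\xi>0$. By (\ref{s0}),
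\[
\Phi(a(t_{j+1}))-\Phi(a(t_j))\le\frac{b^2a(t_j)}{k(1-b^2)^2(a^2(t_j)+\eps)}=\frac{\tau_j}{(1-b)^3(1-b^2)^2}\le\frac{t_{j+1}-t_j}{(1-b)^6}.
\]
Summation shows that each of the times $t_j$ satisfies
\begin{equation}\label{f2}
\Phi(a(t_j))\le\frac1{k\alpha_1}+\frac{t_j}{(1-b)^6}.
\end{equation}

If $\eps>0$, then $\tm$ is finite. By (\ref{f1}) the construction must stop at some $t_j<\tm$ with $a^2(t_j)<\eps/L$. Then $\Phi(a(t_j))\ge\frac{\arctan\sqrt L}{k\sqrt\eps}$, and (\ref{f2}) yields
\[
\liminf_{\eps\searrow0}\sqrt\eps\,\tm\ge(1-b)^6\,\frac{\arctan\sqrt L}k .
\]
As $b\searrow0$ and then $L\to\infty$, the right-hand side tends to $\frac\pi{2k}$. Together with (\ref{T2}) this proves iii).

If $\eps=0$, then the construction never stops, $t_j\to\infty$ and $\Phi(\xi)=\frac1{k\xi}$. For $t\in[t_j,t_{j+1}]$, (\ref{s0}) and (\ref{f2}) give
\[
\frac{1-b^2}{k\,a(t)}\le\frac1{k\alpha_1}+\frac t{(1-b)^6}\qquad\mbox{and}\qquad\J(t)\le|\Omega|b^3 .
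\]
Since $b$ can be taken arbitrarily small, and since (\ref{up2}) holds for every $\kappa<k$, we conclude that $kt\,a(t)\to1$ and $\J(t)\to0$ as $t\to\infty$. For each $\eta>0$ there is $C>0$ such that $|\ln\xi|\le\eta+Cf(\xi)$ for all $\xi>0$, and hence $\ln Y\to0$ in $L^1(\Omega)$. Now ii) follows from the identity
\[
u-2\ln t=2\ln\Big(k\cos\frac{\pi h}2\Big)-2\ln\big(kt\,a(t)\big)-2\ln Y .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC94} {\sc Antontsev, S.N., Chipot, M.:} {\it The thermistor problem: existence, smoothness, uniqueness, blowup.} SIAM J. Math. Anal. {\bf 25}, 1128--1156 (1994)
\bibitem{AC97} {\sc Antontsev, S.N., Chipot, M.:} {\it Analysis of blowup for the thermistor problem.} Siberian Math. J. {\bf 38}, 827--841 (1997)
\bibitem{BL} {\sc Bebernes, J.W., Lacey, A.A.:} {\it Global existence and finite-time blow-up for a class of nonlocal parabolic problems.} Adv. Differential Equations {\bf 2}, 927--953 (1997)
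\bibitem{BS} {\sc Boas, H.P., Straube, E.J.:} {\it Integral inequalities of Hardy and Poincar\'e type.} Proc. Amer. Math. Soc. {\bf 103}, 172--176 (1988)
\bibitem{cimatti89} {\sc Cimatti, G.:} {\it Remark on existence and uniqueness for the thermistor problem under mixed boundary conditions.} Quart. Appl. Math. {\bf 47}, 117--121 (1989)
\bibitem{cimatti99} {\sc Cimatti, G.:} {\it On the stability of the solution of the thermistor problem.} Appl. Anal. {\bf 73} (1999)
\bibitem{cimatti04} {\sc Cimatti, G.:} {\it Asymptotics for the time-dependent thermistor problem.} Quart. Appl. Math. {\bf 62}, 471--476 (2004)
\bibitem{diesselhorst} {\sc Diesselhorst, H.:} {\it \"Uber das Problem eines elektrisch erw\"armten Leiters.} Ann. Phys. (4) {\bf 1}, 312--325 (1900)
\bibitem{DD} {\sc Drelichman, I., Dur\'an, R.G.:} {\it Improved Poincar\'e inequalities with weights.} J. Math. Anal. Appl. {\bf 347}, 286--293 (2008)
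\bibitem{fock} {\sc Fock, V.:} {\it Zur W\"armetheorie des elektrischen Durchschlages.} Arch. Elektrotech. {\bf 19}, 71--81 (1927)
\bibitem{GT} {\sc Gilbarg, D., Trudinger, N.S.:} {\it Elliptic Partial Differential Equations of Second Order.} 2nd ed., Springer, Berlin, 1983
\bibitem{henry} {\sc Henry, D.:} {\it Geometric Theory of Semilinear Parabolic Equations.} Lecture Notes in Math. 840, Springer, Berlin, 1981
\bibitem{HLT} {\sc Hewitt, I.J., Lacey, A.A., Todd, R.I.:} {\it A mathematical model for flash sintering.} Math. Model. Nat. Phenom. {\bf 10} (6), 77--89 (2015)
\bibitem{kaplan} {\sc Kaplan, S.:} {\it On the growth of solutions of quasi-linear parabolic equations.} Comm. Pure Appl. Math. {\bf 16}, 305--330 (1963)
\bibitem{KLT} {\sc Kavallaris, N.I., Lacey, A.A., Tzanetis, D.E.:} {\it Global existence and divergence of critical solutions of a non-local parabolic problem in Ohmic heating process.} Nonlinear Anal. {\bf 58}, 787--812 (2004)
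\bibitem{KNT} {\sc Kavallaris, N.I., Nikolopoulos, C.V., Tzanetis, D.E.:} {\it Estimates of blow-up time for a non-local problem modelling an Ohmic heating process.} European J. Appl. Math. {\bf 13}, 337--351 (2002)
\bibitem{kohlrausch} {\sc Kohlrausch, F.:} {\it \"Uber den station\"aren Temperaturzustand eines elektrisch geheizten Leiters.} Ann. Phys. (4) {\bf 1}, 132--158 (1900)
\bibitem{lacey1} {\sc Lacey, A.A.:} {\it Thermal runaway in a non-local problem modelling Ohmic heating. Part I: Model derivation and some special cases.} European J. Appl. Math. {\bf 6}, 127--144 (1995)
\bibitem{lacey2} {\sc Lacey, A.A.:} {\it Thermal runaway in a non-local problem modelling Ohmic heating. Part II: General proof of blow-up and asymptotics of runaway.} European J. Appl. Math. {\bf 6}, 201--224 (1995)
\bibitem{tzanetis} {\sc Tzanetis, D.E.:} {\it Blow-up of radially symmetric solutions of a non-local problem modelling Ohmic heating.} Electron. J. Differential Equations {\bf 2002}, No.~11, 1--26 (2002)
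\bibitem{YL} {\sc Yuan, G., Liu, Z.:} {\it Existence and uniqueness of the $C^\alpha$ solution for the thermistor problem with mixed boundary value.} SIAM J. Math. Anal. {\bf 25}, 1157--1166 (1994)
\end{thebibliography}
\end{document}
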